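\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hmargin=3cm, vmargin=2.4cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\Ker{\operatorname{Ker}}
\newcommand\CH{\operatorname{CH}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\renewcommand\P{\mathbb{P}}

\begin{document}
\title{The Ceresa cycle of a Picard curve and lines on the Fermat cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Beauville and Schoen that the Ceresa cycle of the curve $y^3=x^4+x$ is torsion modulo algebraic equivalence. It consists in moving a line on a cubic threefold. It applies to every Picard curve, and shows that the order divides $81$.
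\end{abstract}
\maketitle

\section{Introduction}
For a smooth complex projective variety $X$, write $\CH_1(X)$ and $A_1(X)$ for the groups of $1$-cycles modulo rational and algebraic equivalence. A curve $C$ with a base point $p$ gives two curves in its Jacobian $J$: its Abel--Jacobi image, still denoted $C$, and the opposite curve $C^-=(-1_J)(C)$. Their difference defines the \emph{Ceresa class} $\mathfrak z(C)=[C]-[C^-]\in A_1(J)$. This class is zero for hyperelliptic curves, but has infinite order for a very general curve of genus $\geq 3$ \cite{C}.

Beauville and Schoen \cite{B-S} showed that $\mathfrak z(C)$ is torsion for the non-hyperelliptic curve $y^3=x^4+x$. They prove that the quotient of $J$ by an automorphism of order $9$ is uniruled, using Reid's criterion and Miyaoka's theorem on threefolds; they return to $J$ by means of Fujiki's resolution and mixed Hodge theory. A second proof, valid in $\CH_1(J)$, is due to Laga and Shnidman \cite[Theorem A]{LS2}. It refines a criterion of Qiu and Zhang \cite{Q-Z}, and rests on the decomposition of the Chow motive of $J$ and on Kimura's finite-dimensionality. Laga and Shnidman also proved that $\mathfrak z(C)$ is torsion for every \emph{Picard curve} $y^3=f(x)$, $\deg f=4$ \cite[Theorem C]{LS2}, using a case of the Hodge conjecture for abelian fourfolds due to Schoen. For bielliptic Picard curves they had shown that the order is bounded \cite[Theorem 1.5]{LS1}.

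In this note we observe that, up to an isogeny, $C$ and $C^-$ come from two lines of the Fermat cubic threefold through an explicit correspondence. These lines are algebraically equivalent, and the result follows, for all Picard curves and with an explicit bound. Apart from the formal properties of intersection products, we use only Bertini's theorem and the fact that a smooth cubic surface contains finitely many lines.

The idea of transporting the question to a threefold covered by rational curves comes from \cite{B-S}. Our correspondence is of a known kind: the cyclic cover of a symmetric power underlying it appears in \cite{S}, and Terasoma \cite{T1} relates varieties of Fermat type to products of covers of $\P^1$. The link between lines on Fermat hypersurfaces and configurations of points on $\P^1$ is studied in \cite{R,T2}. What seems to be new is the application to the Ceresa class through Lemma \ref{image} below.

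\section{Main result}
\begin{thm}
Let $f(x)=\prod_{i=1}^4(x-a_i)$, with $a_1,\dots ,a_4$ distinct complex numbers, and let $C$ be the smooth plane quartic with affine equation $y^3=f(x)$. Then $81\,\mathfrak z(C)=0$ in $A_1(J)$.

In particular, $\mathfrak z(C)=0$ in $A_1(J)\otimes\Q$ for the curve $X^4+XZ^3+Y^3Z=0$.
\end{thm}

The last assertion is the case $f=x^4+x$, with $x=X/Z$ and $y=-Y/Z$.

Fix a primitive cube root of unity $\omega$, and let $\tau$ be the automorphism $(x,y)\mapsto(x,\omega y)$ of $C$. We take as base point the unique point $p$ at infinity. The automorphism of $J$ induced by $\tau$, also denoted $\tau$, then preserves $C\subset J$. For $c\in C$, the divisors $c+\tau c+\tau^2c$ and $3p$ are fibers of $x:C\to\P^1$, so $1+\tau+\tau^2=0$ on $J$.

Let $F\subset\P^4$ be the smooth cubic
\[u_0^3=\sum_{i=1}^4\frac{u_i^3}{f'(a_i)}\,.\]
By the Lagrange interpolation formula, this equation says that the polynomial $P_u(t)$ of degree $\leq 3$ defined by $P_u(a_i)=u_i^3$ $(1\leq i\leq 4)$ has $u_0^3$ as its coefficient of $t^3$. Applying this to the polynomials $(t-x)^3$, we see that $F$ contains the lines $L_1$ and $L_2$ parametrized by
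\[\lambda_k(x)=\bigl(1:\omega^k(a_1-x):\ldots:\omega^k(a_4-x)\bigr)\qquad(k=1,2)\,.\]

\begin{lem}\label{lines}
We have $[L_1]=[L_2]$ in $A_1(F)$.
\end{lem}
\pr It is classical that the lines of $F$ form a connected family; here is a direct argument for what we need. The automorphism $g$ of $F$ which multiplies $u_0$ by $\omega^{-1}$ maps $L_1$ to $L_2$, and fixes every point with $u_0=0$. So it is enough to deform $L_1$, inside $F$, to a line $L$ lying in the hyperplane $u_0=0$: then $[L_2]=g_*[L_1]=g_*[L]=[L]=[L_1]$.

The pairs $(\ell,H)$, with $H$ a hyperplane of $\P^4$ and $\ell$ a line of $H$, form a smooth projective variety of dimension $8$. The locus $I$ where $\ell\subset F$ is locally defined by $4$ equations, so its components have dimension $\geq 4$. Let $H$ be general among the hyperplanes containing $L_1$, which form a $\P^2$. The cubic surface $F\cap H$ is smooth outside $L_1$ by Bertini's theorem. It is also smooth along $L_1$, because the hyperplanes tangent to $F$ at a point of $L_1$ form a family of dimension $\leq 1$. Hence it contains finitely many lines. Thus, if $I_0$ is an irreducible component of $I$ through $(L_1,H)$, the projection $I_0\to(\P^4)^*$ has a nonempty finite fiber, and is therefore surjective. A point of $I_0$ above the hyperplane $u_0=0$ provides $L$.\qed

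\medskip
We now construct a correspondence from $F$ to $J$. View $\P^3$ as the space of effective divisors of degree $3$ on $\P^1$, that is, of nonzero polynomials of degree $\leq 3$ up to a scalar. We have a surjective morphism $F\to\P^3$, $u\mapsto P_u$. The function $x$ induces a morphism from the symmetric cube $C^{(3)}$ to $\P^3$; it is finite, hence flat since both threefolds are smooth. So the fiber product $F\times_{\P^3}C^{(3)}$ is finite over $F$, of pure dimension $3$.

Let $F^{\mathrm o}\subset F$ be the open subset where no coordinate vanishes; on $F^{\mathrm o}$ we normalize $u_0=1$. A point of the fiber product above $u\in F^{\mathrm o}$ is given by a divisor $\sum_{j=1}^3(x_j,y_j)$ with $P_u(t)=\prod_j(t-x_j)$. It satisfies
\[(y_1y_2y_3)^3=\prod_{i,j}(x_j-a_i)=\prod_iP_u(a_i)=(u_1u_2u_3u_4)^3\neq 0\,.\]
Therefore the equation
\begin{equation}\label{T}
y_1y_2y_3=u_1u_2u_3u_4
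\end{equation}
defines an open and closed subset of $F^{\mathrm o}\times_{\P^3}C^{(3)}$. Let $T$ be its closure in $F\times C^{(3)}$, with the reduced structure; it is again finite over $F$, of pure dimension $3$.

Let $q:F\times C^{(3)}\to F$ be the projection. For $u$ general the $x_j$ are distinct, and $9$ of the $27$ choices of $(y_1,y_2,y_3)$ satisfy \eqref{T}; hence $q_*[T]=9[F]$. Let $s:F\times C^{(3)}\to J$ be the map $(u,D)\mapsto[D-3p]$. We put
\[\gamma:\CH_1(F)\to\CH_1(J)\,,\qquad\gamma(z)=s_*\bigl([T]\cdot q^*z\bigr)\,.\]
Like any correspondence between smooth projective varieties, $\gamma$ preserves algebraic equivalence \cite[Proposition 10.3]{F}.

\begin{lem}\label{image}
For $k=1,2$, we have $\gamma([L_k])=3\,(2+\tau^k)_*[C]$.
\end{lem}
\pr Let us determine the points of $T$ above $u=\lambda_k(x)\in F^{\mathrm o}$. Choose a point $(x,y)$ of $C$ above $x$. We have $P_u=(t-x)^3$ and $u_1u_2u_3u_4=\omega^{4k}f(x)=\omega^ky^3$, so by \eqref{T} we are looking for the divisors
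\[\sum_{j=1}^3(x,\omega^{n_j}y)\qquad\text{with}\quad n_1+n_2+n_3=k\ \text{ in }\Z/3\,.\]
Since $k\neq 0$ in $\Z/3$, the $n_j$ cannot be all distinct. If two of them are equal to $n$, the third one is $k-2n=n+k$. So our divisors are the $2c+\tau^kc$, where $c$ is any of the three points of $C$ above $x$.

Now $T$ is finite over $F$, and only finitely many points of $L_k$ lie outside $F^{\mathrm o}$. It follows that $T$ meets $q^{-1}(L_k)$ properly, and that the only curve in the intersection is the image $\Gamma$ of the map
\[C\to F\times C^{(3)}\,,\qquad c\mapsto\bigl(\lambda_k(x(c)),\,2c+\tau^kc\bigr)\,.\]
Thus $[T]\cdot q^*[L_k]=m[\Gamma]$ for some integer $m$. The map $C\to\Gamma$ is birational, so $q_*[\Gamma]=3[L_k]$ and $s_*[\Gamma]=(2+\tau^k)_*[C]$. The projection formula gives $3m[L_k]=q_*[T]\cdot[L_k]=9[L_k]$, whence $m=3$ by taking degrees.\qed

\medskip
\noindent\emph{Proof of the Theorem}: Put $\alpha=1-\tau$. The relation $1+\tau+\tau^2=0$ gives
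\[2+\tau^2=\alpha\,,\qquad 2+\tau=\alpha\circ(-\tau^2)\,,\qquad\alpha^2=-3\tau\,.\]
Since $-\tau^2$ maps $C$ onto $C^-$, Lemma \ref{image} yields
\begin{equation}\label{key}
\gamma([L_2]-[L_1])=3\,\alpha_*([C]-[C^-])\,.
\end{equation}
By Lemma \ref{lines} we get $3\,\alpha_*\mathfrak z(C)=0$ in $A_1(J)$. As $\alpha^2$ has degree $3^6$, $\alpha$ is an isogeny of degree $27$. The operator $\alpha^*\alpha_*$ is the sum of the translations by the $27$ elements of $\Ker\alpha$, and translations act trivially on $A_1(J)$. Hence $81\,\mathfrak z(C)=\alpha^*\bigl(3\,\alpha_*\mathfrak z(C)\bigr)=0$.\qed

\section{Complements}
As in \cite[\S 3]{B-S}, the Theorem can be read as a Poincar\'e formula modulo algebraic equivalence.

\begin{cor}
For a Picard curve $C$ with Theta divisor $\Theta$, we have $81\,([\Theta]^2-2[C])=0$ in $A_1(J)$.
\end{cor}
\pr A suitable translate of $\Theta$ meets $\Theta$ along two curves, translates of $C$ and of $C^-$ \cite[Lecture IV]{M}. Both have multiplicity one, because $\Theta^3=6$ and $\Theta\cdot C=\Theta\cdot C^-=3$. So $[\Theta]^2-2[C]=-\mathfrak z(C)$.\qed

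\medskip
For the curve of \cite{B-S}, we can replace the deformation in Lemma \ref{lines} by an explicit rational equivalence. This recovers, without motives, the stronger statement that \cite[Theorem A]{LS2} gives for that curve.

\begin{prop}
For the curve $y^3=x^4+x$, with base point $p$ at infinity, $[C]-[C^-]=0$ in $\CH_1(J)\otimes\Q$.
\end{prop}
\pr Let $a_1,a_2,a_3$ be the cube roots of $-1$, and $a_4=0$. The equation of $F$ is $u_0^3=u_4^3-\frac13(u_1^3+u_2^3+u_3^3)$. Consider the hyperplane, with coordinates $u_0,u_4,v,w$, given by $u_i=a_iv+w$ for $i=1,2,3$. It cuts $F$ along the Fermat surface
\[S:\quad u_0^3-u_4^3=v^3-w^3\,.\]
For $k=1,2$, the divisor cut out on $S$ by the quadric $vu_4=\omega^kwu_0$ is the sum of the six lines
\[L_{k,j}:\ v=\omega^{k+j}u_0\,,\ \ w=\omega^ju_4\qquad\text{and}\qquad M_{k,j}:\ v=\omega^jw\,,\ \ u_4=\omega^{k-j}u_0\qquad(j\in\Z/3)\,.\]
The class of this sum in $\CH_1(F)$ is therefore independent of $k$. Note that $L_{k,0}=L_k$.

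Multiplying $u_1,\dots,u_4$ by cube roots of unity with product $1$ preserves $P_u$ and \eqref{T}, hence does not change the image of a cycle under $\gamma$. We pass from $L_{k,j}$ to $L_{k,j+1}$ by multiplying $u_1,u_2,u_3$ by $\omega$. On $M_{1,j}$ the coordinate $u_i$ for which $a_i=-\omega^{-j}$ vanishes, so we pass from $M_{1,j}$ to $M_{2,j}$ by multiplying $u_4$ by $\omega$ and $u_i$ by $\omega^{-1}$. It follows that $3\gamma([L_1])=3\gamma([L_2])$, and by \eqref{key} that $9\,\alpha_*([C]-[C^-])=0$ in $\CH_1(J)$.

Finally, $\CH_1(J)\otimes\Q$ is a direct sum of subspaces on each of which $(3_J)_*$ is the multiplication by a power of $3$ \cite{B}. Since $3_J=(1-\tau^2)\circ\alpha$, the map $\alpha_*$ is injective on $\CH_1(J)\otimes\Q$, and the Proposition follows.\qed

\medskip
\noindent\emph{Remark}.--- Our argument does not determine the exact order of $\mathfrak z(C)$; in particular, it does not decide whether $\mathfrak z(C)$ is zero in $A_1(J)$.

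\end{document}
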